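\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the Farey structure of first return maps for the border-collision normal form with a zero determinant.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-dimensional border-collision normal form with a zero determinant induces a one-dimensional first return map. Simpson showed that if the invertible piece of the normal form has a repelling focus, then the return times, and the order in which they occur, are given by the Farey parents of a single fraction. He also gave an algorithm that produces this fraction and the pieces of the map. We give a short, self-contained proof of both results. In place of an analysis of polygons in phase space, it uses one inequality, which comes from the concavity of a sinusoid where it is positive.
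\end{abstract}

\section{Introduction}
\label{sec:intro}

Piecewise-linear maps are the local models for border-collision bifurcations, at which a fixed point of a piecewise-smooth map meets a switching manifold \cite{DiBu08,NuYo92}. In two dimensions the standard model is the border-collision normal form, whose pieces are specified by their traces $\tau_L,\tau_R$ and determinants $\delta_L,\delta_R$. For grazing-sliding bifurcations of Filippov systems, one determinant vanishes \cite{DiKo03}. With $\delta_L=0$, and the bifurcation parameter scaled to $1$, the normal form is
\begin{equation}
f(x,y)=
\begin{cases}
(\tau_L x+y+1,\;0), & x\le 0,\\
(\tau_R x+y+1,\;-\delta_R x), & x\ge 0.
\end{cases}
\label{eq:f}
\end{equation}

The left half-plane is sent into the $x$-axis, so \eqref{eq:f} can be studied through first return to this axis. Kowalczyk \cite{Ko05} used the return map to establish robust chaos. Szalai and Osinga \cite{SzOs08} studied invariant polygons, to which they attached rational rotation numbers.

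Recently Simpson \cite{Si26} determined the configuration of the return map whenever the right piece of \eqref{eq:f} has a repelling focus. His proof descends the Farey web while following a nested sequence of polygons bounded by preimages of the switching manifold. It records every vertex and the cyclic order of the edges. Each step of the descent needs an inner induction, and two further inductions are needed to construct the first polygon.

The aim of this paper is to prove the two main theorems of \cite{Si26} without leaving the $x$-axis. The statements, and the descent with its three cases, are Simpson's. What we contribute is the justification of each step. Lemma \ref{le:compare} compares the signs of two iterates of a point. This one inequality shows that no return time is skipped, that the next return time does occur, and that the descent starts correctly.

Our ingredients have precedents. The return time is the first $n$ for which the $n$th power of a complex eigenvalue reaches a certain half-plane, so the problem is related to convex hulls of powers of a complex number. Dubuc and Malik \cite{DuMa92} connected the number of vertices of such hulls with Farey sequences; see also \cite{VeGi26b}. Lemma \ref{le:compare} is a form of the fact that, along a line, log-modulus is a convex function of argument. Verbeken and Ginis \cite{VeGi26a} use this fact in their proof of the Karpelevi\v{c} theorem. The sign argument in Lemma \ref{le:gap} is the classical one for best approximations \cite[Chapter X]{HaWr08}, familiar also from the three gap theorem \cite{Sl67,MaSt17}. We assume no result of these works other than the elementary properties of Farey fractions listed in \S\ref{sec:Farey}.

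The theorems are stated in \S\ref{sec:results}, and the Farey terminology is set out in \S\ref{sec:Farey}. The proof occupies \S\ref{sec:arguments}, and \S\ref{sec:conc} contains some closing comments.

\section{Main results}
\label{sec:results}

Throughout the paper $\tau_L\in\mathbb{R}$ is arbitrary, and
\begin{equation}
\delta_R>1,\qquad \delta_R>\frac{\tau_R^2}{4}.
\label{eq:focus}
\end{equation}
We write $f_R(x,y)=(\tau_R x+y+1,-\delta_R x)$ for the right piece of $f$, defined on all of $\mathbb{R}^2$. Its eigenvalues are $\rho\,{\rm e}^{\pm{\rm i}\phi}$, where
\[
\rho=\sqrt{\delta_R}>1,\qquad \phi=\cos^{-1}\left(\frac{\tau_R}{2\rho}\right)\in(0,\pi).
\]

\subsection{First return}

\begin{definition}
The {\em return time} $N(x)$ of $x\in\mathbb{R}$ is the least $n\ge1$ such that $f^n(x,0)$ lies on the $x$-axis. We put
\[
I_n=\{x\le 1 \mid N(x)=n\},\qquad n^*=N(1).
\]
\end{definition}

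The return time always exists, see Lemma \ref{le:bounded}. For $n\ge1$, let $u_n(x)$ be the first component of $f_R^{n-1}(x,0)$. This is an affine function of $x$. In the notation of \cite{Si26},
\[
u_n(x)=\alpha_{n-1}x+\beta_{n-1},
\]
and if $\alpha_{n-1}\ne0$ its zero is $z_n=-\frac{\beta_{n-1}}{\alpha_{n-1}}$. In particular $u_1(x)=x$ and $z_1=0$.

A point is mapped by $f$ to the $x$-axis exactly when its first component is non-positive. Until an orbit reaches such a point, it follows $f_R$. Hence
\begin{equation}
N(x)=\min\{n\ge1 \mid u_n(x)\le0\}.
\label{eq:N}
\end{equation}
Notice $n^*\ge2$, because $u_1(1)=1$.

\subsection{The rotation number}

The list $D[m,p;n^*]$ consists of $p$, the denominators of the successive left parents of $\frac{m}{p}$, and the denominators of its successive right parents as far as $\frac{1}{n^*}$; see Definition \ref{df:D}. The first theorem is \cite[Theorem 2.3]{Si26}.

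\begin{theorem}
Assume \eqref{eq:focus}. Exactly one irreducible fraction $\frac{m}{p}\in\left[\frac{1}{n^*+1},\frac{1}{n^*}\right)$ has the property that the entries of $D[m,p;n^*]$ are precisely the values of $n$ with $I_n\ne\varnothing$. This fraction does not depend on $\tau_L$. The non-empty $I_n$ are intervals that cover $(-\infty,1]$, and their indices, read from left to right, form the list $D[m,p;n^*]$.
\label{th:existence}
\end{theorem}

Here a single point counts as an interval, since $I_{n^*}=\{1\}$ is possible.

\subsection{Computing the intervals}

The second theorem is \cite[Theorem 2.6]{Si26}.

\begin{theorem}
Assume \eqref{eq:focus}. Then $z_{n^*}$ is defined and lies in $(0,1]$. The following algorithm stops after finitely many steps, having output every non-empty $I_n$ and the fraction of Theorem \ref{th:existence}.
\begin{enumerate}[label=\arabic*),itemsep=0mm]
\item Output $I_1=(-\infty,0]$ and $I_{n^*}=[z_{n^*},1]$. Set $\frac{m^-}{p^-}=\frac01$ and $\frac{m^+}{p^+}=\frac{1}{n^*}$.
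\item Set $m=m^-+m^+$, $p=p^-+p^+$, and $J=(z_{p^-},z_{p^+})$.
\item Proceed according to the following cases.
\begin{enumerate}[label=\Roman*),itemsep=0mm]
\item If $\alpha_{p-1}<0$ and $z_p\in J$, output $I_p=[z_p,z_{p^+})$, replace $\frac{m^+}{p^+}$ by $\frac mp$, and go to Step 2.
\item If $\alpha_{p-1}>0$ and $z_p\in J$, output $I_p=(z_{p^-},z_p]$, replace $\frac{m^-}{p^-}$ by $\frac mp$, and go to Step 2.
\item Otherwise, output $I_p=J$ and $\frac mp$, and stop.
\end{enumerate}
\end{enumerate}
\label{th:construct}
\end{theorem}

\subsection{Example}

We take $(\tau_R,\delta_R)=(-1.75,1.03)$, as in \cite{Si26}. Here $n^*=2$ and $z_2\approx0.571$. The algorithm makes four passes through Steps 2 and 3, shown below with rounded values. The second column is the angle on which our proof is based.
\[
\begin{array}{c|c|c|c|c}
m/p & p\phi-2\pi m & J & z_p & \text{case}\\ \hline
1/3 & 1.55 & (0,\,0.571) & 0.369 & \text{II}\\
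2/5 & 0.49 & (0.369,\,0.571) & 0.483 & \text{II}\\
3/7 & -0.58 & (0.483,\,0.571) & 0.512 & \text{I}\\
5/12 & -0.09 & (0.483,\,0.512) & 0.262 & \text{III}
\end{array}
\]
From left to right the intervals are $I_1,I_3,I_5,I_{12},I_7,I_2$.

\section{Farey constructs}
\label{sec:Farey}

The facts in this section are standard \cite[Chapter III]{HaWr08}. Irreducible fractions $\frac{m^-}{p^-}<\frac{m^+}{p^+}$ in $[0,1]$ are {\em Farey neighbours} if
\begin{equation}
m^+p^--m^-p^+=1.
\label{eq:det}
\end{equation}
In this case $(m^-,p^-)$ and $(m^+,p^+)$ form a basis of $\mathbb{Z}^2$. Their {\em Farey sum} $\frac mp=\frac{m^-+m^+}{p^-+p^+}$ satisfies
\begin{equation}
mp^--m^-p=1,\qquad mp^+-m^+p=-1,
\label{eq:parents}
\end{equation}
so it is irreducible and is a neighbour of both. Every irreducible $\frac mp\in(0,1)$ is the Farey sum of exactly one pair of neighbours, called its {\em left parent} and {\em right parent}. Parents have denominators less than $p$. If $0<\frac mp<\frac1{n^*}$, then repeatedly taking left parents leads to $\frac01$, and repeatedly taking right parents leads to $\frac1{n^*}$.

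\begin{definition}
Let $\frac mp\in\left(0,\frac1{n^*}\right)$ be irreducible. Arrange $\frac mp$, its successive left parents as far as $\frac01$, and its successive right parents as far as $\frac1{n^*}$, in increasing order. The resulting list of denominators is $D[m,p;n^*]$.
\label{df:D}
\end{definition}

For example, $\frac5{12}$ has left parents $\frac25,\frac13,\frac01$ and right parents $\frac37,\frac12$, so $D[5,12;2]=(1,3,5,12,7,2)$.

\section{Main arguments}
\label{sec:arguments}

In \S\ref{sub:formula} we express $u_n$ in terms of a sinusoid. In \S\ref{sub:compare} we prove the comparison inequality and apply it to Farey neighbours. The base case and inductive step of the descent are in \S\ref{sub:descent}, and the theorems are deduced in \S\ref{sub:final}.

\subsection{A formula for the iterates}
\label{sub:formula}

With $u_0=0$, we have $u_{n+1}=\tau_Ru_n-\delta_Ru_{n-1}+1$ for all $n\ge1$. This recurrence has the constant solution
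\[
c=\frac{1}{1-\tau_R+\delta_R}=\frac{1}{|1-\rho\,{\rm e}^{{\rm i}\phi}|^2}>0.
\]
Thus $u_n-c$ is a linear combination of $\rho^n\cos(n\phi)$ and $\rho^n\sin(n\phi)$. Matching $u_0=0$ and $u_1=x$ gives
\begin{equation}
u_n(x)=c\big(1-\rho^nh_x(n\phi)\big),\qquad
h_x(\theta)=\cos\theta-\frac{x/c-1+\rho\cos\phi}{\rho\sin\phi}\,\sin\theta.
\label{eq:u}
\end{equation}
The coefficient of $x$ is
\begin{equation}
\alpha_{n-1}=\frac{\rho^{n-1}\sin(n\phi)}{\sin\phi}.
\label{eq:alpha}
\end{equation}

\begin{lemma}
The return time $N(x)$ exists for every $x\in\mathbb{R}$, and $N$ is bounded.
\label{le:bounded}
\end{lemma}

\begin{proof}
The sinusoid $h_x$ has amplitude at least $1$, so $h_x\ge\cos\frac\phi2>0$ on some closed arc of length $\phi$. Among any $\lceil2\pi/\phi\rceil$ consecutive integers $n$, there is one for which $n\phi$ lies in this arc modulo $2\pi$. Choose $n_0\ge1$ with $\rho^{n_0}\cos\frac\phi2\ge1$. Then $N(x)\le n_0+\lceil2\pi/\phi\rceil$ by \eqref{eq:N} and \eqref{eq:u}.
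\end{proof}

\subsection{Comparing two iterates}
\label{sub:compare}

\begin{lemma}
Let $j,k\ge1$ be integers, and suppose
\[
j\phi\equiv\theta,\qquad k\phi\equiv s\theta \pmod{2\pi},
\]
where $|\theta|\le\pi$, $0\le s\le1$, and $k\ge sj$. If $u_j(x)\le0$, then $u_k(x)\le0$. If also $k>sj$, then $u_k(x)<0$.
\label{le:compare}
\end{lemma}

\begin{proof}
By \eqref{eq:u}, $h_x(0)=1$ and $h_x(\theta)\ge\rho^{-j}>0$. The intervals on which $h_x$ is positive are separated by gaps of length $\pi$, so $h_x$ is positive between $0$ and $\theta$. Since $h_x''=-h_x$, it is concave there. As $s\mapsto\rho^{-sj}$ is convex, we obtain
\[
h_x(s\theta)\;\ge\;(1-s)+s\rho^{-j}\;\ge\;\rho^{-sj}\;\ge\;\rho^{-k}.
\]
The last inequality is strict if $k>sj$. The result follows from \eqref{eq:u}.
\end{proof}

Given Farey neighbours $\frac{m^-}{p^-}<\frac{m^+}{p^+}$, we write
\[
\theta^-=p^-\phi-2\pi m^-,\qquad \theta^+=p^+\phi-2\pi m^+.
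\]

\begin{lemma}
Suppose $\theta^+<0<\theta^-$. If $u_{p^-}(x)>0$ and $u_{p^+}(x)>0$, then $N(x)\ge p^-+p^+$.
\label{le:gap}
\end{lemma}

\begin{proof}
Suppose instead that $u_n(x)\le0$ for some $n$ with $0<n<p^-+p^+$. Choose $\ell\in\mathbb{Z}$ so that $\theta=n\phi-2\pi\ell$ lies in $[-\pi,\pi]$. By \eqref{eq:det}, $(\ell,n)=a(m^-,p^-)+b(m^+,p^+)$ for some integers $a$ and $b$. Thus
\[
n=ap^-+bp^+,\qquad \theta=a\theta^-+b\theta^+,
\]
and the bounds on $n$ imply that exactly one of $a$ and $b$ is positive.

If $a\ge1$ and $b\le0$, then $n\le ap^-$ and $\theta\ge a\theta^->0$. So $s=\theta^-/\theta$ satisfies $0<s\le\frac1a$ and $sn\le p^-$. Lemma \ref{le:compare}, with $j=n$ and $k=p^-$, gives $u_{p^-}(x)\le0$. If $b\ge1$ and $a\le0$, then $n\le bp^+$ and $\theta\le b\theta^+<0$, and the same argument with $s=\theta^+/\theta$ gives $u_{p^+}(x)\le0$. Either conclusion is a contradiction.
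\end{proof}

\subsection{Descending the Farey web}
\label{sub:descent}

The following definition is our induction hypothesis.

\begin{definition}
A pair of Farey neighbours $\frac{m^-}{p^-}<\frac{m^+}{p^+}$ is a {\em bracket} if
\begin{enumerate}[label=\roman*),itemsep=0mm]
\item $-\pi<\theta^+<0<\theta^-<\pi$, and
\item the set $\{x\le1\mid N(x)>\max(p^-,p^+)\}$ is non-empty and equals $(z_{p^-},z_{p^+})$.
\end{enumerate}
\end{definition}

By \eqref{eq:alpha}, condition (i) ensures that $z_{p^-}$ and $z_{p^+}$ are defined.

\begin{proposition}
We have $I_1=(-\infty,0]$, $I_n=\varnothing$ for $1<n<n^*$, and $I_{n^*}=[z_{n^*},1]$ with $0<z_{n^*}\le1$. The pair $\frac01,\frac1{n^*}$ is a bracket.
\label{pr:base}
\end{proposition}

\begin{proof}
Since $u_1(x)=x$, we have $I_1=(-\infty,0]$. Since $f_R(0,0)=(1,0)$,
\begin{equation}
u_{n+1}(0)=u_n(1),\qquad\text{for all } n\ge1.
\label{eq:shift}
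\end{equation}
So $u_1(0)=0$, and $u_n(0)>0$ for $2\le n\le n^*$ by the definition of $n^*$. For $n<n^*$ we also have $u_n(1)>0$, so the affine function $u_n$ is positive on $(0,1]$. On the other hand $u_{n^*}(0)>0\ge u_{n^*}(1)$, so $\alpha_{n^*-1}<0$ and $0<z_{n^*}\le1$. By \eqref{eq:N}, this proves the claims about the $I_n$, and also condition (ii).

For condition (i), note that $\theta^-=\phi\in(0,\pi)$ and $\theta^+=n^*\phi-2\pi$. Let $k=\lceil2\pi/\phi\rceil$, so that $k\phi-2\pi=s\phi$ with $0\le s<1$. Lemma \ref{le:compare}, with $x=0$, $j=1$, and $\theta=\phi$, gives $u_k(0)<0$. Hence $k>n^*$, that is, $n^*\phi<2\pi$. Also $\sin(n^*\phi)<0$ by \eqref{eq:alpha}, so $-\pi<\theta^+<0$.
\end{proof}

\begin{proposition}
Let $\frac{m^-}{p^-},\frac{m^+}{p^+}$ be a bracket with Farey sum $\frac mp$, and let $J=(z_{p^-},z_{p^+})$. Then $I_n=\varnothing$ for $\max(p^-,p^+)<n<p$, and the following hold.
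\begin{enumerate}[label=\Roman*),itemsep=0mm]
\item If $\alpha_{p-1}<0$ and $z_p\in J$, then $I_p=[z_p,z_{p^+})$, and $\frac{m^-}{p^-},\frac mp$ is a bracket.
\item If $\alpha_{p-1}>0$ and $z_p\in J$, then $I_p=(z_{p^-},z_p]$, and $\frac mp,\frac{m^+}{p^+}$ is a bracket.
\item Otherwise $I_p=J$, and $I_n=\varnothing$ for all $n>p$.
\end{enumerate}
\label{pr:step}
\end{proposition}

\begin{proof}
By condition (ii), $J$ is the union of the $I_n$ with $n>\max(p^-,p^+)$. In particular $u_{p^-}$ and $u_{p^+}$ are positive on $J$, so $N\ge p$ on $J$ by Lemma \ref{le:gap}. This proves the first claim, and shows that
\[
I_p=\{x\in J\mid u_p(x)\le0\},\qquad \{x\le1\mid N(x)>p\}=J\setminus I_p.
\]
Let $\theta=p\phi-2\pi m=\theta^-+\theta^+$. Then $-\pi<\theta^+<\theta<\theta^-<\pi$, so $\theta$ has the same sign as $\alpha_{p-1}$, by \eqref{eq:alpha}. Cases I and II follow, because $u_p$ is affine with slope $\alpha_{p-1}$ and zero $z_p$.

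For case III, we first show that $u_p$ is negative at an endpoint of $J$. If $\theta\ge0$, then Lemma \ref{le:compare}, with $x=z_{p^-}$, $j=p^-$, $k=p$, and $s=\theta/\theta^-$, gives $u_p(z_{p^-})<0$. If $\theta<0$, then with $x=z_{p^+}$, $j=p^+$, $k=p$, and $s=\theta/\theta^+$, it gives $u_p(z_{p^+})<0$. In case III the function $u_p$ is constant or has no zero in $J$. It is therefore negative throughout $J$, and $I_p=J$.
\end{proof}

\subsection{Final arguments}
\label{sub:final}

\begin{proof}[Proof of Theorems \ref{th:existence} and \ref{th:construct}]
By Propositions \ref{pr:base} and \ref{pr:step}, every pass of the algorithm begins with a bracket. Moreover, each interval that is output is non-empty and is the true $I_n$, and $I_n=\varnothing$ for each $n$ that is skipped. The value of $p$ increases at each pass, so by Lemma \ref{le:bounded} the algorithm stops. At that point it has output every non-empty $I_n$, and these cover $(-\infty,1]$. The output depends only on the functions $u_n$, so is independent of $\tau_L$. Let $\frac mp$ be the final fraction.

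{\em Order.}
Case II removes an interval from the left end of $J$, and case I removes one from the right end. So from left to right we find $I_1$, the intervals from case II in order of creation, $I_p$, the intervals from case I in reverse order of creation, and $I_{n^*}$. At each pass, $\frac{m^-}{p^-}$ is the left parent of the fraction formed in Step 2. It changes only in case II, when that fraction replaces it. Hence the fractions from case II, taken in reverse order and followed by $\frac01$, are the successive left parents of $\frac mp$. In the same way, the fractions from case I and $\frac1{n^*}$ give its successive right parents. The list of indices is therefore $D[m,p;n^*]$.

{\em Range.}
The brackets are nested, so $\frac mp<\frac1{n^*}$. The first pass forms the fraction $\frac1{n^*+1}$. Case I at this pass would give $u_{n^*+1}(0)>0$, whereas $u_{n^*+1}(0)=u_{n^*}(1)\le0$ by \eqref{eq:shift}. So $\frac1{n^*+1}$ is either the final fraction or the left member of the next bracket. Thus $\frac mp\ge\frac1{n^*+1}$.

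{\em Uniqueness.}
For any irreducible $\frac mp\in\left(0,\frac1{n^*}\right)$, the largest entry of $D[m,p;n^*]$ is $p$. The next largest entry, $q$, is the denominator of a parent, so $mq\equiv\pm1\pmod p$ by \eqref{eq:parents}. The set of entries therefore determines $p$, and determines $m$ up to sign modulo $p$. Since $0<\frac mp<\frac1{n^*}\le\frac12$, it determines $m$.
\end{proof}

\section{Discussion}
\label{sec:conc}

We have recovered both main theorems of \cite{Si26} from the closed form \eqref{eq:u} and Lemma \ref{le:compare}. The polygons of \cite{Si26} carry additional information, notably the order of the edges of the minimal polygon of Szalai and Osinga. That information is not part of either theorem, and we have not rederived it.

The proof also explains how $\frac mp$ is related to the rotation number $\frac{\phi}{2\pi}$ of the focus. Every bracket satisfies
\[
\frac{m^-}{p^-}<\frac{\phi}{2\pi}<\frac{m^+}{p^+}.
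\]
The algorithm is therefore the usual Farey approximation of $\frac{\phi}{2\pi}$. For fixed $\phi$, the expansion rate $\rho$ decides only where this approximation begins and where it is cut off.

\end{document}
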